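\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gap}{Gap}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\epsi}{\varepsilon}

\begin{document}
\title{The threshold for hardness of approximation\\ of the hyperspherical radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the hyperspherical radius of a triangulated $n$-manifold with $N$ simplices is $\NP$-hard to approximate to within $N^{\theta-\epsi}$, where $\theta=1/(2n)$ for even $n$ and $\theta=1/(3n+1)$ for odd $n$. These exponents are the best possible unless $\NP=\coNP$.
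\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed connected oriented triangulated $n$-manifold made of $N$ unit equilateral $n$-simplices. Write $L_{\neq0}(\Sigma)$ for the least Lipschitz constant of a map of nonzero degree from $\Sigma$ to the unit sphere $S^n$, and $L_1(\Sigma)$ for that of a map of degree $1$. The \emph{hyperspherical radius} of $\Sigma$ is $1/L_{\neq0}(\Sigma)$. One always has
$$N^{-1/n}\le L_{\neq0}(\Sigma)\le L_1(\Sigma)\lesssim 1.$$
Brady, Guth and Manin \cite{BGM} proved that both quantities are $\NP$-hard to approximate to within $N^{c/\log\log N}$. We replace this factor by a power of $N$, and we find the largest power for which this can be done.

For $L=L_{\neq0}$ or $L_1$, let $\Gap(L,\alpha)$ be the following promise problem: given $\Sigma$ and a positive integer $R$, answer yes if $L(\Sigma)\le1/R$, and no if $L(\Sigma)>N^\alpha/R$. All our $\NP$-hardness reductions are deterministic and many-one.

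\begin{thm}\label{thm:main}
Let $n\ge2$ and $\epsi>0$, and put
$$\theta=\frac1{2n}\ \text{ if $n$ is even},\qquad \theta=\frac1{3n+1}\ \text{ if $n$ is odd}.$$
\begin{enumerate}[(a)]
\item $\Gap(L_{\neq0},\theta-\epsi)$ is $\NP$-hard. This remains so if $\Sigma$ has vertex degrees at most $C(n,\epsi)$ and, when $n\ge3$, is a triangulation of $S^n$.
\item $\Gap(L_{\neq0},\theta+\epsi)$ is in $\coNP$. In particular, it is not $\NP$-hard unless $\NP=\coNP$.
\end{enumerate}
\end{thm}

For degree one maps in odd dimensions, the answer is usually different.

\begin{thm}\label{thm:one}
If $n\ge2$ and $n\neq3,7$, then both parts of Theorem \ref{thm:main} hold for $L_1$ with $\theta=1/(2n)$. If $n=3$ or $7$, then for $L_1$ part (a) holds with $\theta=1/(3n+1)$ and part (b) holds with $\theta=1/(2n)$.
\end{thm}

In an appendix we show that both quantities can be approximated to within $O(N^{1/(n+1)}\log N)$ in randomized polynomial time. We also show that a smaller exponent would give a polynomial-factor algorithm for the shortest vector problem.

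\paragraph*{Background.}
The hyperspherical radius comes from the work of Gromov and Lawson on scalar curvature \cite{GL}. For triangulations of $S^2$, Guth \cite{Guth} showed how to estimate it efficiently up to a constant factor, so surfaces of higher genus are needed when $n=2$. The factor $N^{c/\log\log N}$ in \cite{BGM} is inherited from Dinur's theorem on shortest vectors in $\ell^\infty$ \cite{Dinur}. We know of no later improvement of the result of \cite{BGM}.

The lattice problems themselves have seen great progress this year. OpenAI obtained polynomial hardness factors for the closest vector problem, and Song \cite{Song} obtained the optimal exponent. Hair and Sahai \cite{HS1,HS} did the same for the shortest vector problem; see \cite[\S1.1]{HS} for the history. One expects that inserting these results into \cite{BGM} gives some power of $N$. However, that reduction increases the size by an unspecified polynomial, so it does not identify the exponent. Moreover, for even $n$ our sharp examples do not come from lattices at all.

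We use one theorem from the preprint \cite{HS}, quoted as Theorem \ref{thm:HS}. It is needed only for the hardness statements with exponent $1/(3n+1)$. The hardness statements with exponent $1/(2n)$ are direct reductions from 3SAT.

\paragraph*{Idea of proof.}
As in \cite{BGM}, we first build a complex $X$ whose maps to $S^n$ encode a hard problem, and then a manifold which imitates $X$ down to a small scale $1/g$. If $X$ has $K$ cells and dimension $m$, our manifold has only about $Kg^m$ simplices, and it can exhibit a gap of up to $g$.

Cells of dimension $2n$ can impose quadratic equations on degrees, by way of Whitehead products. This device was used in \cite{CKMVW1} to prove that the extension problem is undecidable. For even $n$, it lets us arrange that in a no instance there is no map at all. We may then take $g$ so large that $K$ is negligible, and get a gap $g$ with $N\approx g^{2n}$. For odd $n$ the Whitehead product is torsion, which is of use for $L_1$ but not for $L_{\neq0}$. We are left with linear equations, imposed by cells of dimension $n+1$. We show that $K$ such equations can force a gap of nearly $\sqrt K$ in the degrees. So $g=K^{1/(2n)}$ and $N\approx Kg^{n+1}=g^{3n+1}$.

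The certificates run these two counts backwards. At the cost of a factor of about $N^{1/(2n)}$, any $\Sigma$ can be replaced by a complex of dimension $2n-1$, where no quadratic obstruction survives. What remains is a lattice problem, to which we apply the method of Aharonov and Regev \cite{AR}. The two losses do not multiply, because the complex is badly distorted only in a few places. For odd $n$ the problem is a lattice problem in any case, and we show that at scale $R$ its effective rank is at most about $N/R^{n+1}$.

\paragraph*{Further questions.}
We do not determine the exponent for $L_1$ when $n=3$ or $7$. We also do not know whether the factors $N^{\pm\epsi}$ can all be replaced by powers of $\log N$.

\paragraph*{Organization.}
Section 2 turns cocycles into Lipschitz maps. Section 3 constructs the hard complexes. Section 4 approximates them by surfaces and spheres and proves part (a) of both theorems. Section 5 prepares the tools for the certificates, and Section 6 proves part (b). The appendix treats polynomial-time algorithms.

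\section{Cocycles and the Lipschitz constant}

Throughout, $n\ge2$ is fixed. Implied constants, and the word ``bounded'', may depend on $n$ and on fixed parameters such as $\epsi$, but not on the instance. Complexes are finite and are made of unit simplices or unit cubes.

A map $u$ from the vertices of a complex to $S^n$ is \emph{$s$-slow} if adjacent vertices go to points at distance at most $s$. Suppose that the vertices of each cell go to points at mutual distance at most $1$. Then we can interpolate in $\RR^{n+1}$, affinely on simplices and multi-affinely on cubes, and project radially. This gives a map $\bar u$ to $S^n$. For small $s$, the interpolation of an $s$-slow map is $O(s)$-Lipschitz. An $s$-Lipschitz map $f$ is $O(s)$-close to the interpolation $\bar f$ of its values at the vertices, and hence homotopic to it.

Call an integral $n$-cocycle on $Y$ \emph{realizable} if its class is $F^*[S^n]$ for some $F:Y\to S^n$. The next lemma is a weighted form of \cite[Theorem 2.1]{BGM}.

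\begin{lem}\label{lem:realize}
Let $\dim Y\le m$, and suppose that $n$ is odd or $m\le2n-1$.
\begin{enumerate}[(a)]
\item There is an integer $q=q(m,n)\ge1$ such that $qz$ is realizable for every integral $n$-cocycle $z$. If $m\le n+1$, one can take $q=1$.
\item Give each cell $\tau$ a weight $\lambda_\tau\ge1$, with $\lambda_\sigma\le\lambda_\tau$ whenever $\sigma\subset\tau$. Let $z$ be realizable, with $|z(\sigma)|\le\lambda_\sigma^n$ for all $n$-cells $\sigma$. Then $z$ is realized by a map $F$ which is constant on $Y^{(n-1)}$ and has $\Lip F|_\tau\lesssim\lambda_\tau$ for all $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
The groups $\pi_k(S^n)$ are finite for $n<k<m$. It is a standard consequence that the $m$-skeleton of $K(\ZZ,n)$ maps to $S^n$ with positive degree on its bottom cell; cf.\ \cite[\S2]{BGM}. For $m\le n+1$ the only obstruction to realizing $z$ is its coboundary. This gives (a).

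For (b) we use a theorem of \cite{CDMW}: if $n$ is odd or $k\le2n-1$, then a nullhomotopic $\lambda$-Lipschitz map $S^{k-1}\to S^n$ has a $C(k,n)(\lambda+1)$-Lipschitz extension to the disk.

Homotope a map realizing $z$ so that it is constant on $Y^{(n-1)}$ and is an $O(\lambda_\sigma)$-Lipschitz map of degree $z(\sigma)$ on each $n$-cell $\sigma$. Suppose that $F$ satisfies the bounds on $Y^{(k-1)}$, where $k>n$, and let $\tau$ be a $k$-cell. Then $F|_{\partial\tau}$ is nullhomotopic and $O(\lambda_\tau)$-Lipschitz, so it has an $O(\lambda_\tau)$-Lipschitz extension. If $k=m$, replace $F|_\tau$ by this extension. If $k<m$, the extension differs from $F|_\tau$ by an element of the finite group $\pi_k(S^n)$. We correct it by inserting one of finitely many fixed maps in a ball in the middle of $\tau$, which costs a bounded factor. We can then homotope $F$, relative to $Y^{(k-1)}$, to agree with the corrected extensions. The cohomology class is unchanged throughout.
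\end{proof}

\section{Hardness of approximation for complexes}

Let $\iota$ generate $\pi_n(S^n)$. The Whitehead product $[\iota,\iota]\in\pi_{2n-1}(S^n)$ has infinite order when $n$ is even. By Adams's theorem \cite{Adams}, it has order $2$ when $n$ is odd and $n\neq3,7$.

A \emph{system} consists of integer unknowns $x_0,x_1,\ldots$ and constraints of two kinds:
\begin{itemize}
\item \emph{linear}: a signed sum of at most three distinct unknowns is zero;
\item \emph{quadratic}: $x_ax_b[\iota,\iota]=0$, where $a\neq b$.
\end{itemize}
Each unknown may occur in at most three constraints. The \emph{size} of a system is its number of unknowns and constraints.

Arbitrary homogeneous linear equations can be put in this form. An equation whose coefficients have absolute values summing to $\ell$ becomes $O(\ell)$ constraints once we name its partial sums. An unknown which occurs too often is replaced by a chain of equal copies. The solutions correspond bijectively, and their $\ell^\infty$ norm grows by a factor of at most the largest $\ell$.

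We associate a complex $X$ to a system. Take an oriented sphere $S_a=\partial\Delta^{n+1}$ for each unknown $x_a$. For a linear constraint, take $S^{n+1}$ with at most three disjoint open balls removed, and glue its boundary spheres to the relevant $S_a$, oriented according to the signs. For a quadratic constraint, take $S^n\times S^n$ and join its two axes to $S_a$ and $S_b$ by cylinders. We use fixed triangulations of these pieces, in which the spheres to be glued form a full subcomplex. Let $X$ be the standard cubical subdivision of the result. It has bounded degree, and its number of cells is linear in the size of the system. Its dimension is at most $n+1$ for a linear system and at most $2n$ in general.

\begin{lem}\label{lem:system}
\begin{enumerate}[(a)]
\item For any Lipschitz map $F:X\to S^n$, the degrees $x_a=\deg F|_{S_a}$ solve the system, and $|x_a|\lesssim(\Lip F)^n$.
\item Let $x$ be a solution with $\|x\|_\infty\le B$, where $B\ge1$. Suppose that $B=1$ or that the system is linear. Then there is a map $F$ with these degrees which is constant on $X^{(1)}$ and has $\Lip F\lesssim B^{1/n}$.
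\end{enumerate}
\end{lem}

\begin{proof}
A map on the spheres extends over a piece exactly when its degrees satisfy the corresponding constraint. For a linear piece this is Hopf's theorem. For a quadratic piece the obstruction is $[x_a\iota,x_b\iota]=x_ax_b[\iota,\iota]$. Comparing volumes finishes (a).

If $B=1$, fix Lipschitz maps of degrees $0,\pm1$ on the spheres which are constant on the $1$-skeleton. There are then finitely many extension problems to solve. Since $S^n$ is simply connected, each has a Lipschitz solution which is constant on the $1$-skeleton.

If the system is linear, take the cocycle on $S_a$ which equals $x_a$ on one fixed cube and vanishes elsewhere. Extend these cocycles over each piece, by a rule depending linearly on the solution of its constraint. The result has entries $O(B)$, and Lemma \ref{lem:realize} applies with $m=n+1$.
\end{proof}

\begin{prop}\label{prop:quad}
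A 3-CNF formula can be turned in polynomial time into a system with the following properties. If the formula is satisfiable, there is a solution with values in $\{0,1\}$ and $x_0=1$. If it is not, then every solution has $x_0[\iota,\iota]=0$.
\end{prop}

\begin{proof}
Take an unknown $x_{c,j}$ for the $j$th literal of each clause $c$. Impose $x_0=\sum_jx_{c,j}$ for each clause, and a quadratic constraint for each pair of contradictory literals. Given a satisfying assignment, choose one true literal in each clause. Set its unknown to $1$ and the others to $0$.

Conversely, suppose that a solution has $x_0[\iota,\iota]\neq0$. Then each clause has a literal with $x_{c,j}[\iota,\iota]\neq0$. Since $[\iota,\iota]$ has order $2$ or $\infty$, no two such literals are contradictory. So they can all be made true.
\end{proof}

For linear systems we start from the following result.

\begin{thm}[Hair and Sahai {\cite[Theorem 1.6]{HS}}]\label{thm:HS}
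Fix $0<\eta<1$. A 3-CNF formula can be turned in deterministic polynomial time into an integer matrix $A$ with $M$ columns and a positive integer $W$ such that the following holds over every field. If the formula is satisfiable, then $\ker A$ contains a nonzero vector with at most $W$ nonzero entries. If it is not, then every nonzero vector in $\ker A$ has more than $M^{1-\eta}W$ nonzero entries.
\end{thm}

We need a gap measured against the whole size of the system, and not only against the number of columns. Tensor powers provide this, because they can be checked one axis at a time. The use of Hadamard matrices to pass from support size to the $\ell^\infty$ norm follows \cite{Dinur,HS1}.

\begin{prop}\label{prop:lin}
Fix $\eta>0$. A 3-CNF formula can be turned in polynomial time into a linear system and a polynomially bounded integer $K$, at least the size of the system, with the following properties. If the formula is satisfiable, there is a solution with $x_0=1$ and $\|x\|_\infty\le K^\eta$. If it is not, every solution with $x_0\neq0$ has $\|x\|_\infty\ge K^{1/2-\eta}$. We may take $K$ larger than any given constant.
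\end{prop}

\begin{proof}
Assume $\eta<1$, apply Theorem \ref{thm:HS}, and fix a large integer $k$. If $M$ is bounded, we can decide satisfiability by brute force over $\mathbb F_2$. If $W\ge M^\eta$, we can decide it by testing whether $\ker A=0$ over $\mathbb F_2$. In these cases we output a fixed instance. So assume that $M$ is large and $W<M^\eta$.

For each prime $p\le M$ and each $i\le M$, take an array of unknowns $y^{p,i}$ indexed by $\{1,\ldots,M\}^k$. Impose the following conditions.
\begin{enumerate}[(i)]
\item Every axis-parallel line of $y^{p,i}$ lies in $\ker A$ modulo $p$.
\item For each $p$, we have $\sum_iy^{p,i}(i,\ldots,i)\equiv x_0\pmod p$.
\item The entries of $H^{\otimes k}y^{p,i}$ are among the unknowns. Here $H$ is a Hadamard matrix whose order is the power of $2$ in $[M,2M)$, and the array is padded with zeros.
\end{enumerate}
In (i), we first reduce $A$ modulo $p$ to at most $M$ rows with entries in $[0,p)$. Each congruence becomes an equation by means of a new unknown. In (iii), we apply $H$ along one axis at a time and name all the intermediate entries. There are $O(M^{k+2})$ equations, each with coefficients of total size $O(M^2)$. We get a system of size at most $K=M^{k+5}$.

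Suppose that the formula is satisfiable. For each $p$, choose a kernel vector $v$ over $\mathbb F_p$ with at most $W$ nonzero entries and with some $v_i=1$. Let $y^{p,i}$ be $v^{\otimes k}$, lifted to $[0,p)$, and let the other arrays be zero. The $\ell^1$ norm of $y^{p,i}$ is at most $M^{k\eta+1}$, and it bounds all the entries in (iii). So we get a solution with $x_0=1$ and norm at most $M^{k\eta+5}$.

Suppose that the formula is not satisfiable, and take a solution with $0<|x_0|\le M^k$. The product of the primes up to $M$ exceeds $M^k$, so one of them, say $p$, does not divide $x_0$. By (ii), some $y=y^{p,i}$ is nonzero modulo $p$. By (i) and induction on the number of axes, it has at least $M^{k(1-\eta)}$ nonzero entries. As $H^{\otimes k}$ is a Hadamard matrix,
$$\|H^{\otimes k}y\|_\infty\ge\|y\|_2\ge M^{k(1-\eta)/2}.$$
For large $k$, our two bounds are at most $K^{2\eta}$ and at least $K^{1/2-\eta}$, respectively. This suffices, since $\eta$ was arbitrary.
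\end{proof}

\section{Approximating complexes by surfaces and spheres}

The following is a version of \cite[\S\S5--6]{BGM} with a nearly optimal number of simplices.

\begin{prop}\label{prop:approx}
Fix $\eta>0$. Let $X$ be the complex of a system of size at most $K$, let $m=n+1$ if the system is linear and $m=2n$ otherwise, and let $g\ge2$ be an integer. In time polynomial in $K$ and $g$, one can construct a manifold $\Sigma$ of bounded degree with $N\lesssim K^{1+\eta}g^m$, which is a PL sphere if $n\ge3$, and which has the following properties for some constant $c>0$.
\begin{enumerate}[(a)]
\item If $F:X\to S^n$ is constant on $X^{(1)}$ and $\Lip F\le cg$, then there is $f:\Sigma\to S^n$ with $\deg f=\deg F|_{S_0}$ and $\Lip f\lesssim(\Lip F)/g$.
\item If $f:\Sigma\to S^n$ has $\Lip f\le c$, then there is $F:X\to S^n$ with $\deg F|_{S_0}=\deg f$ and $\Lip F\lesssim g\Lip f$.
\end{enumerate}
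\end{prop}

Divide every cube of $X$ into cubes of side $1/g$, and rescale these to unit size. Call the result $X_g$, and let $S\subset X_g$ be the subdivided $S_0$. Let $G_X$ and $G_0$ be the $1$-skeleta of $X_g$ and $S$.

Our graphs may have parallel edges. We say that a graph is \emph{grown} from a subgraph if its other edges can be added one at a time so that each either has exactly one new endpoint or closes a cycle of length at most $4$.

\begin{lem}\label{lem:graph}
One can construct a graph $G\supset G_X$ of bounded degree, with $O(K^{1+\eta}g^m)$ edges, which is grown from $G_0$. Each endpoint of an edge of $G$ outside $G_X$ lies in $X^{(1)}$ or outside $X$.
\end{lem}

\begin{proof}
Fix an integer $D\ge1/\eta$, and let $\ell\ge2$ be least such that $\ell^D$ is at least the number of vertices of $X$. Let $\Gamma$ be the grid graph on $\{1,\ldots,\ell\}^D\times\{1,\ldots,\ell\}$. It is grown from a corner, by adding layers one at a time.

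We recall how to route a permutation of the bottom layer of $\Gamma$; cf.\ \cite{AB}. By K\H onig's edge colouring theorem, a permutation of $A\times B$ is a product of three, of which the outer two change only the first coordinate and the middle one only the second. So our permutation is a product of $2D-1$ permutations, each changing one coordinate. If that coordinate is the $i$th, send each point $v$ up to height $v_i$, then horizontally, then down. Altogether we join every point to its image by a walk of length $O(\ell)$, and every vertex is visited a bounded number of times.

Starting with $G_0$, join one vertex of $S_0$ by an edge to a bottom corner of $\Gamma$, and grow $\Gamma$. Then join the vertices of $X$ outside $S_0$ by edges to distinct further points of the bottom layer. The edges of $X$ split into a bounded number of matchings, and $S_0$ has bounded size. So we can join the ends of each edge $e$ of $X$ outside $S_0$ by a simple path of length $O(\ell+g)$, using only the edges just added and those in $S_0\cap X^{(1)}$. Each vertex lies on boundedly many of these paths.

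Now add all but the last of the $g$ small edges of $e$. Together with the chosen path, they form a simple path $z_0,\ldots,z_J$, and the missing edge is $z_0z_J$. Add rungs $z_jz_{J-j}$ for $0<j<J/2$, from the middle outwards, and then add the missing edge. Each closes a cycle of length at most $4$.

Finally, treat the cubes $[0,g]^j$ with $j\ge2$ outside $S_0$, in order of dimension. Regard the last coordinate as height. First attach each interior vertex to the vertex below it, in order of height. Next add the missing horizontal edges, in order of height; each closes a square with the edge below it. Last, add the missing vertical edges which end on the top face, in order of their first coordinate; each closes a square with its predecessor in that direction.

The total number of edges is $O(Kg^m+\ell^{D+1}+K(\ell+g))$, as required.
\end{proof}

We now thicken $G$. The idea of imitating a space by a sphere goes back to Ferry and Okun \cite{FO}. A closely related thickening of $2$-complexes of bounded degree appears in \cite[Theorem 43]{ALSY}. We need a version relative to $S$.

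\begin{lem}\label{lem:thicken}
One can construct a manifold $\Sigma$ of bounded degree with $O(|G|)$ simplices, a PL sphere if $n\ge3$, such that the following holds for all small $s$. For every $s$-slow map $u$ on $G$ there is an $O(s)$-Lipschitz map $f:\Sigma\to S^n$ with $\deg f=\deg\bar u|_S$. For every $s$-Lipschitz $f$ there is an $O(s)$-slow $u$ satisfying the same equation.
\end{lem}

\begin{proof}
Triangulate $S$ by a bounded subdivision, fine enough that we can reserve $\deg_Gv$ facets near each vertex $v$ of $G_0$, all pairwise disjoint. For each other vertex $v$ of $G$, take a fixed triangulated $n$-sphere with $\deg_Gv$ disjoint reserved facets. For each edge outside $G_0$, remove a reserved facet at each end and glue in a tube $\partial\Delta^n\times[0,1]$, respecting orientations. Call the result $\Sigma'$. If $n=2$, put $\Sigma=\Sigma'$.

Let $n\ge3$. For each edge $e$ which closes a cycle as $G$ is grown, choose a closed walk of bounded length in the dual graph of $\Sigma'$ which follows that cycle. It runs once through each tube belonging to the cycle and enters no other tube. Since $G$ has bounded degree, each facet is visited a bounded number of times.

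Subdivide the interior of each $(n-1)$-simplex in a fixed way, so that each passage of a walk through it has its own interior vertex. In each facet, the walks pair up boundedly many boundary vertices. Since $n\ge3$, the triangulation of the boundary extends to one of the facet in which these pairs are joined by disjoint edge paths through the interior. There are finitely many cases, so we can take these triangulations from a fixed table. The walks have now become disjoint embedded edge loops.

Let $U_e$ be the simplicial neighborhood of the loop for $e$ in the second barycentric subdivision. The $U_e$ are disjoint and of bounded size. Since $\Sigma'$ is orientable, each is a copy of $S^1\times D^{n-1}$. Replace it by $D^2\times S^{n-2}$, triangulated so that the given triangulation of the boundary is a full subcomplex. Again a finite table suffices. This defines $\Sigma$.

To see that $\Sigma$ is a sphere, perform these operations in the order in which $G$ is grown. An edge with a new endpoint contributes a connected sum with a sphere. An edge $e$ which closes a cycle contributes a $1$-handle and a $2$-handle. The attaching region $U_e$ meets only tubes already present, and misses the facets reserved for later tubes. Its core crosses the belt sphere of the $1$-handle once, transversally. So the two handles cancel, whatever the framing \cite[Lemma 6.4]{RS}.

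It remains to compare maps, for all $n\ge2$. Let $Z$ be the union of $S$ and all the pieces we have added, with nothing removed. Triangulate the removed facets as cones on their boundaries. Send each vertex of $Z$ to a vertex of $G$ near which it was created, and call this map $\mu$. It takes adjacent vertices to vertices at bounded distance. Its restriction to $\Sigma$ is a quasi-isometry with bounded constants. Indeed, this is clear for $\Sigma'$, and the surgeries replace disjoint bounded pieces by bounded pieces with the same connected boundary.

In $H_n(Z)$, the class $[\Sigma]-[S]$ is a sum of cycles of bounded diameter. These are the added spheres, the tubes capped by their two facets, and the unions $U_e\cup(D^2\times S^{n-2})$. If $u$ is $s$-slow and $s$ is small, then $\overline{u\mu}$ is not surjective on any of these cycles. So it has the same degree on $\Sigma$ as on $S$, where it is close to $\bar u$. We take $f=\overline{u\mu}|_\Sigma$.

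Conversely, given $f$, let $u$ be the composition of $f$ with a coarse inverse of $\mu|_\Sigma$. Then $u$ is $O(s)$-slow and $\overline{u\mu}|_\Sigma$ is $O(s)$-close to $f$. So the degrees agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
In (a), the map $F$ is $(\Lip F)/g$-slow on $G_X$. Extend it to the other vertices of $G$ by its constant value on $X^{(1)}$. It remains equally slow, so Lemma \ref{lem:thicken} gives $f$. In (b), the lemma gives $u$, and we let $F$ be the interpolation $\bar u$ on $X_g$.
\end{proof}

\begin{proof}[Proof of part (a) of Theorems \ref{thm:main} and \ref{thm:one}]
First let $n$ be even, or let $L=L_1$ and $n\neq3,7$. Take the system of Proposition \ref{prop:quad}, of size $K\ge2$, and put $g=K^a$ for a large constant $a$. We apply Lemma \ref{lem:system} and Proposition \ref{prop:approx}. If the formula is satisfiable, then $L(\Sigma)\lesssim1/g$. If it is not, then no map on $X$ has an admissible degree on $S_0$, so $L(\Sigma)\ge c$. Since $N\lesssim g^{2n+2/a}$, the ratio of these bounds exceeds $2N^{1/(2n)-\epsi}$ when $a$ is large.

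In the remaining cases, take the system of Proposition \ref{prop:lin} with $\eta$ small, and put $g=\lceil K^{1/(2n)}\rceil$. If the formula is satisfiable, then $L_1(\Sigma)\lesssim K^\eta/g$. If it is not, then
$$L_{\neq0}(\Sigma)\gtrsim\min\bigl(1,K^{(1/2-\eta)/n}/g\bigr)\gtrsim K^{-\eta}.$$
The ratio is $\gtrsim K^{1/(2n)-2\eta}$, while $N\lesssim K^{(3n+1)/(2n)+\eta}$. So the ratio exceeds $2N^{1/(3n+1)-\epsi}$ when $\eta$ is small and $K$ is large.

In both cases, let $R$ be the integer part of the reciprocal of the upper bound.
\end{proof}

\section{Nerves and lattices}

\subsection{Random nerves}

Now let $\Sigma$ be arbitrary, with vertex set $V$ and fundamental cycle $h$. Let $\dist$ be the graph distance on $V$. The Rips complex $P_r$ has as its simplices the subsets of $V$ of diameter at most $r$, so $\Sigma\subset P_1$. If $f:\Sigma\to S^n$ is $1/R$-Lipschitz, then the interpolation $\bar f$ is defined on all of $P_R$.

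We bound the Uryson width in terms of volume, in the spirit of \cite{GuthW}, but with control of Lipschitz constants. For this we use the random shifts of Miller, Peng and Xu \cite{MPX}. A \emph{shift at scale $R$} is a choice of integers $0\le\delta_v\le R/10$ for $v\in V$. The \emph{gap} of $v$ at a vertex $y$ is
$$\gamma_v(y)=\max_{u\in V}\bigl(\delta_u-\dist(u,y)\bigr)-\bigl(\delta_v-\dist(v,y)\bigr).$$
List the gaps at $y$ in order as $0=t_0(y)\le t_1(y)\le\cdots$, with $t_k=\infty$ for $k\ge|V|$. Let $p(y)$ be the first vertex, in a fixed ordering, whose gap at $y$ is zero. The functions $\gamma_v$ and $t_k$ change by at most $2$ along an edge. Also $\dist(v,y)\le R/10+\gamma_v(y)$.

\begin{lem}[cf.\ \cite{MPVX}]\label{lem:shift}
Let $\beta=20\log|V|/R$, and let the $\delta_v$ be the integer parts of independent exponential variables of rate $\beta$. They form a shift at scale $R$ with probability at least $1-1/|V|$. For every $y$, $k$ and $s\ge1$,
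$$\Pr[t_k(y)\le s]\le(2\beta s)^k.$$
\end{lem}

\begin{proof}
The first claim is a union bound. For the second, work before rounding. Condition on which $k$ vertices have the largest values of $\delta_v-\dist(v,y)$, and on all the other $\delta_v$. The top $k$ values are then independent, each conditioned to exceed the next largest value. By lack of memory, each exceeds it by at most $s+1$ with probability at most $\beta(s+1)$. Rounding changes $t_k$ by less than $1$.
\end{proof}

Given a shift and a constant $k\ge1$, put
$$t(y)=\min(t_k(y),R/10),\qquad \nu(y)=\{v:\gamma_v(y)<t(y)\}.$$
The \emph{nerve} $Y$ is the union of the simplices $\nu(y)$. It has dimension less than $k$, and it lies in $P_R$.

\begin{lem}\label{lem:nerve}
Suppose that $t\ge10$ everywhere. Then $p$ is a simplicial map $\Sigma\to Y$, homotopic in $P_R$ to the inclusion, and the following hold.
\begin{enumerate}[(a)]
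\item If $f:\Sigma\to S^n$ is $1/R$-Lipschitz, there is a realizable cocycle $z$ on $Y$ with values in $\{0,\pm1\}$ and $z(p_*h)=\deg f$.
\item Suppose that $n$ is odd or $k\le2n$. Let $0<r\le\min t$, and put
$$\lambda_\tau=\min\{t(y)/r:\tau\subset\nu(y)\}.$$
If an integral cocycle $z$ has $|z(\sigma)|\le\lambda_\sigma^n$ for all $\sigma$, then there is an $O(1/r)$-Lipschitz map $\Sigma\to S^n$ of degree $qz(p_*h)$. Here $q$ is as in Lemma \ref{lem:realize}, and we can take $q=1$ if $z$ is realizable.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\psi_v(y)=\max(0,t(y)/2-\gamma_v(y))$. Let $\phi(y)$ be the point of $Y$ whose barycentric coordinates are proportional to the $\psi_v(y)$. If $y'$ is equal or adjacent to $y$ and $\psi_v(y')>0$, then $\gamma_v(y)<t(y)/2+3<t(y)$. So $\phi$ extends affinely to $\Sigma$, and it sends every simplex $\Delta\ni y$ into $\nu(y)$. Each $\psi_v$ changes by at most $3$ along an edge, and $\sum_v\psi_v(y)\ge t(y)/2$. Hence $\Lip\phi|_\Delta\lesssim1/t(y)$.

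The map $p$ also sends $\Delta$ into $\nu(y)$, and $\Delta\cup\nu(y)$ has diameter at most $R$. So straight lines give homotopies from $p$ to $\phi$ in $Y$, and from $p$ to the inclusion in $P_R$.

For (a), let $z(\sigma)$ be the signed number of preimages in $\sigma$ of a generic point under $\bar f$. A generic ray meets an affine $n$-simplex in $\RR^{n+1}$ at most once, so $|z(\sigma)|\le1$.

For (b), apply Lemma \ref{lem:realize} to $qz$, with the weights $q\lambda_\tau$, to get $F:Y\to S^n$. On $\Delta\ni y$, the map $F\phi$ has Lipschitz constant $\lesssim\lambda_{\nu(y)}/t(y)\le1/r$.
\end{proof}

\subsection{Certificates for lattices}

The next lemma is the certificate of Aharonov and Regev \cite{AR}, combined with Banaszczyk's tail bound \cite{Ban} as in Peikert's work \cite{Pei}. We include the proof, since we need to compare two different norms.

\begin{lem}\label{lem:AR}
There is a polynomial-time verifier whose input is a coset $\xi_0+\Lambda$ of a lattice in a Euclidean space, a number $\rho>0$, both given by rational data, and a certificate. If it accepts, then every point of the coset has norm greater than $\rho$. It accepts some certificate of polynomial length whenever there are linear functionals $a_1,\ldots,a_M$ of norm at most $1$ with
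$$\max_i|a_i(\xi)|\ge20\rho\sqrt{\log20M}\qquad\text{for all }\xi\in\xi_0+\Lambda.$$
\end{lem}

\begin{proof}
Scale so that $\rho=1/10$. If $\xi_0$ is farther than $\rho$ from the span of $\Lambda$, accept. Otherwise project to the span. This does not increase norms, and the hypothesis still gives $\max_i|a_i(\xi)|\ge s:=\sqrt{\log20M}$.

Write $\|\cdot\|$ for the distance to the nearest integer. A certificate is a list $w_1,\ldots,w_J$ of vectors in the dual lattice $\Lambda^*$ such that
$$\frac1J\sum_j\|\langle w_j,\xi_0\rangle\|^2>\frac1{100},\qquad \frac1J\sum_j\langle w_j,\xi\rangle^2\le|\xi|^2\ \text{ for all }\xi.$$
Both conditions can be checked in polynomial time. If $\xi$ is in the coset, then $|\langle w_j,\xi\rangle|\ge\|\langle w_j,\xi_0\rangle\|$, so they imply that $|\xi|>1/10$.

To find a certificate, put $\Theta(A)=\sum_{\xi\in A}e^{-\pi|\xi|^2}$, and draw $w\in\Lambda^*$ with probability proportional to $e^{-\pi|w|^2}$. By Poisson summation, for every $\zeta$,
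$$\Theta(\zeta+\Lambda)/\Theta(\Lambda)=\EE\cos2\pi\langle w,\zeta\rangle\le1.$$
For $|a|\le1$ and $b\ge0$, the points of $\zeta+\Lambda$ with $\langle a,\xi\rangle\ge b$ therefore contribute at most
$$\sum_{\xi\in\zeta+\Lambda}e^{-\pi|\xi|^2+2\pi b(\langle a,\xi\rangle-b)}\le e^{-\pi b^2}\Theta(\zeta-ba+\Lambda)\le e^{-\pi b^2}\Theta(\Lambda)$$
to $\Theta(\zeta+\Lambda)$. By the hypothesis, $\EE\cos2\pi\langle w,\xi_0\rangle\le2Me^{-\pi s^2}\le1/10$. Since $1-\cos2\pi b\le2\pi^2\|b\|^2$, we get $\EE\|\langle w,\xi_0\rangle\|^2>1/25$.

The same tail bound for $\Lambda^*$ shows that $\langle w,a\rangle$ has second moment at most $2/\pi$ and bounded fourth moment. By Chebyshev's inequality, $J=O((\operatorname{rank}\Lambda)^2)$ independent samples satisfy both conditions with positive probability. The second condition bounds the $|w_j|$ polynomially, so the certificate has polynomial length.
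\end{proof}

We will choose the Euclidean norm by the following lemma. Its proof is the classical argument for optimal designs \cite{KW}, applied to a quotient.

\begin{lem}\label{lem:design}
Let $E_0\subset E\subset\RR^M$ be subspaces, and let $\kappa=\dim E/E_0$. For positive weights $w_i$, let $|\cdot|_w$ be the quotient on $E/E_0$ of the norm $(\sum_iw_ix_i^2)^{1/2}$. There are positive weights in $\frac1M\ZZ$ with $\sum_iw_i\le3$, and a linear section $s:E/E_0\to E$, such that
$$\|s(\xi)\|_\infty\le\sqrt\kappa\,|\xi|_w\qquad\text{for all }\xi.$$
\end{lem}

\begin{proof}
Maximize the determinant of the form $|\cdot|_w^2$, in a fixed basis, over real $w$ with $w_i\ge1/M$ and $\sum_iw_i=2$. At the maximum, let $s(\xi)$ be the lift of $\xi$ of least norm, and let $e_1,\ldots,e_\kappa$ be an orthonormal basis of $E/E_0$. Since $s(\xi)$ is a minimizer, the derivative of $|\xi|_w^2$ with respect to $w_i$ is $s(\xi)_i^2$. So the derivative of the logarithm of the determinant is $\ell_i=\sum_js(e_j)_i^2$, and $\sum_iw_i\ell_i=\kappa$.

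Let $w'$ have $i$th coordinate $1+1/M$ and all other coordinates $1/M$. The derivative in the direction $w'-w$ is not positive, so $\ell_i\le\sum_jw_j'\ell_j\le\kappa$. The inequality now follows from Cauchy--Schwarz. Finally, round the weights up to multiples of $1/M$, keeping the same $s$. This only increases $|\cdot|_w$.
\end{proof}

\section{The proof that the exponents are optimal}

We prove part (b) of Theorems \ref{thm:main} and \ref{thm:one}. Let $\alpha$ be $1/(2n)$ or $1/(3n+1)$. We describe certificates which exist for every no instance of $\Gap(L,\alpha+\epsi)$, and which prove that $L(\Sigma)>1/R$.

We may assume that $\epsi$ is rational. If $R>N$, then $L(\Sigma)>1/R$ automatically. So we may assume that $R\le N$, and, discarding finitely many inputs, that $N$ is large. A $1/R$-Lipschitz map has degree at most $N$ in absolute value, and a reflection changes its sign. So we need only exclude the degrees $j=1,\ldots,N$ for $L_{\neq0}$, and $j=1$ for $L_1$. We call these degrees \emph{admissible}.

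Put $r=\lfloor RN^{-\alpha-\epsi/2}\rfloor$, and let $\beta$ be as in Lemma \ref{lem:shift}. Since $L(\Sigma)\lesssim1$, in a no instance we have
\begin{equation}\label{eq:no}
r\ge N^{\epsi/3},\qquad L(\Sigma)>\frac{N^{\epsi/2}}{2r},\qquad N(\beta r)^{1/\alpha}\le N^{-\epsi}.
\end{equation}
The verifier rejects if $r<10$.

\subsection{The exponent $1/(2n)$}

Here $n$ is arbitrary, $\alpha=1/(2n)$, and $L$ is either $L_{\neq0}$ or $L_1$.

\paragraph*{The certificate.}
It begins with a shift at scale $R$. The verifier builds the nerve $Y$ with $k=2n$. It checks that $t\ge r$ everywhere and that the weights of Lemma \ref{lem:nerve} satisfy
\begin{equation}\label{eq:energy}
\sum_{\dim\sigma=n}\lambda_\sigma^{-2n}\le\rho^2,\qquad\text{where }\rho=1/\lceil\log N\rceil.
\end{equation}
For $L_{\neq0}$, let $\Lambda$ be the group of all integral $n$-cocycles on $Y$. For $L_1$, let it consist of the realizable ones; we check below that these form a group which can be computed in polynomial time. Use the norm
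$$|z|^2=\sum_\sigma z(\sigma)^2\lambda_\sigma^{-2n}.$$
For each admissible $j$, the set $\{z\in\Lambda:z(p_*h)=j\}$ is empty or a coset of a sublattice. For each such coset, the certificate includes a proof, as in Lemma \ref{lem:AR}, that all its points have norm greater than $\rho$.

\paragraph*{Soundness.}
By Lemma \ref{lem:nerve}(a) and \eqref{eq:energy}, a $1/R$-Lipschitz map of degree $j$ would give a point of that coset with norm at most $\rho$.

\paragraph*{Completeness.}
Take a no instance and a random shift. We have $\Pr[t(y)\le s]\le(2\beta s)^{2n}$ for all $s\ge1$, by Lemma \ref{lem:shift} if $s<R/10$ and trivially otherwise. Summing over $O(\log N)$ dyadic ranges of $t(y)$,
$$\EE\sum_{y\in V}\min\bigl(1,(r/t(y))^{2n}\bigr)\lesssim N(\beta r)^{2n}\log N\le N^{-\epsi}\log N.$$
So for some shift at scale $R$ the sum is at most $N^{-\epsi/2}$, and in particular $t>r$ everywhere. Each $\lambda_\sigma$ equals $t(y)/r$ for some $y$ with $\sigma\subset\nu(y)$, and $\nu(y)$ has at most $2^{2n}$ faces. This gives \eqref{eq:energy}.

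By Lemma \ref{lem:nerve}(b) and \eqref{eq:no}, every $z$ in one of our cosets has $|z(\sigma)|/\lambda_\sigma^n>1$ for some $\sigma$. There are $M=O(N)$ functionals $z\mapsto z(\sigma)/\lambda_\sigma^n$, each of norm at most $1$, and $20\rho\sqrt{\log20M}\le1$. So Lemma \ref{lem:AR} supplies the required proofs.

\paragraph*{Computing the realizable cocycles.}
Since $\dim Y\le2n-1$, Freudenthal's theorem shows that suspension maps $[Y,S^n]$ onto the group $[SY,S^{n+1}]$. So the realizable cocycles form a subgroup $\Lambda$ of the group $\Lambda'$ of all cocycles, and $q\Lambda'\subset\Lambda$. The group $\Lambda'$ is a direct summand of the group of cochains. Hence we can compute integral chains $c_1,c_2,\ldots$, with coefficients in $[0,q)$, whose values modulo $q$ are coordinates on $\Lambda'/q\Lambda'$.

Whether some $z\in\Lambda$ has prescribed residues $z(c_i)\equiv b_i\pmod q$ for $i\le l$ is an extension problem. Indeed, for each $i\le l$, wedge two $n$-spheres $U_i,U_i'$ to $Y/Y^{(n-1)}$, attach an $(n+1)$-cell along $c_i-U_i-qU_i'$, and prescribe the degree $b_i$ on $U_i$. By \cite[Theorem 1.4]{CKMVW2}, one can decide in polynomial time whether a simplicial map to $S^n$ extends from a subcomplex to a finite simplicial set of dimension at most $2n-1$. Fixing coordinates one at a time, we find generators of $\Lambda/q\Lambda'$ in echelon form, and hence $\Lambda$. \qed

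\subsection{The exponent $1/(3n+1)$}

Now let $n$ be odd, $\alpha=1/(3n+1)$ and $L=L_{\neq0}$. We first restate the no case in terms of cocycles.

\begin{lem}\label{lem:nococycle}
In a no instance, let $x$ be a real $n$-cocycle on $P_r$ with $\|x\|_\infty\le2$ whose class is integral. Then $x(h)=0$.
\end{lem}

\begin{proof}
Fix $k>10/\epsi$ and apply Lemma \ref{lem:shift} at scale $r$. By a union bound, some shift has $t\ge rN^{-\epsi/5}\ge10$ everywhere. Let $Y\subset P_r$ be its nerve. On $Y$, write $x=z_0+db$ with $z_0$ an integral cocycle. Then $z=z_0+d\lfloor b\rfloor$ is integral, is cohomologous to $x$, and has $\|z\|_\infty\le n+3$. Apply Lemma \ref{lem:nerve}(b) with $rN^{-\epsi/5}/(n+3)$ in place of $r$. We get a map of degree $qx(h)$ with Lipschitz constant $O(N^{\epsi/5}/r)$. By \eqref{eq:no}, this degree is zero.
\end{proof}

\paragraph*{The certificate.}
It again begins with a shift at scale $R$. Let $P$ be the $(n+1)$-skeleton of $P_r$, which has polynomial size, and let $M$ be its number of $n$-simplices. Let $Z$ be the image of $P$ under the vertex map $p$. For every simplex $\tau$ of $P$, the set $\tau\cup p(\tau)$ has diameter at most $r+R/5\le R$. So $Z\subset P_R$, and $p:P\to Z$ is homotopic in $P_R$ to the inclusion.

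Call an $n$-simplex of $Z$ \emph{free} if it lies in no $(n+1)$-simplex. Every cochain supported on free simplices is a cocycle. Define subspaces $E_0\subset E$ of $C^n(P;\RR)=\RR^M$ by
\begin{align*}
E&=\{p^*a+db: a\text{ a real cocycle on }Z\},\\
E_0&=\{p^*a+db: a\text{ supported on free simplices}\},
\end{align*}
where $b$ ranges over $C^{n-1}(P;\RR)$. Let $\Lambda\subset E/E_0$ be the image of the integral cocycles on $Z$. It is generated by finitely many rational vectors, so it is a lattice. The verifier checks that $x(h)=0$ for all $x\in E_0$. Then $\xi(h)$ is defined for $\xi\in E/E_0$.

Next, the certificate gives positive weights in $\frac1M\ZZ$ with sum at most $3$. These define a norm $|\cdot|_w$ on $E/E_0$. Finally, for each admissible $j$, it gives a proof as in Lemma \ref{lem:AR} that every $\xi\in\Lambda$ with $\xi(h)=j$ has
$$|\xi|_w>\rho:=C_0(r/R)^n.$$
Here $C_0$ is a large integer depending only on $n$.

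\paragraph*{Soundness.}
Suppose that $f$ is $1/R$-Lipschitz and has degree $j$. Let $\omega$ be the volume form of $S^n$, normalized to have integral $1$, and put $x(\sigma)=\int_\sigma\bar f^*\omega$. This is a cocycle on $P_R$ whose class is integral. Its restriction to $P$ is therefore cohomologous to the pullback by $p$ of an integral cocycle on $Z$. So the restriction lies in $E$, and its image $\xi$ lies in $\Lambda$. Moreover, $|x(\sigma)|\lesssim(r/R)^n$ for $\sigma$ in $P$. Thus $|\xi|_w\le\rho$ and $\xi(h)=j$, contradicting the certificate.

\paragraph*{Completeness.}
Take a no instance. By Lemma \ref{lem:shift}, \eqref{eq:no} and Markov's inequality, some shift at scale $R$ has the following two properties:
\begin{itemize}
\item $t_{3n+1}(y)>2r$ for every $y$;
\item the number of $y$ with $t_{n+1}(y)\le2r$ is $O(N(\beta r)^{n+1})$.
\end{itemize}
If $\tau$ is a simplex of $P$ and $y\in\tau$, then every vertex of $p(\tau)$ has gap at most $2r$ at $y$. So $p(\tau)$ can have dimension $n+1$ only if $t_{n+1}(y)\le2r$, and by the first property each $y$ accounts for boundedly many such images. Hence $Z$ has $O(N(\beta r)^{n+1})$ simplices of dimension $n+1$. The dimension $\kappa$ of $E/E_0$ is at most the number of $n$-simplices which are not free. Therefore
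\begin{equation}\label{eq:rank}
\kappa\rho^2\lesssim N(\beta r)^{n+1}(r/R)^{2n}\le N(\beta r)^{3n+1}\le N^{-\epsi}.
\end{equation}

Apply Lemma \ref{lem:nococycle} to the pullback of the indicator of each free simplex. This shows that $x(h)=0$ on $E_0$. If $\kappa=0$, there is nothing more to certify. Otherwise take the weights and the section $s$ from Lemma \ref{lem:design}.

We claim that $\|s(\xi)\|_\infty>1$ whenever $\xi\in\Lambda$ and $\xi(h)\neq0$. Write $s(\xi)=p^*(z+a)+db$, with $z$ an integral cocycle and $a$ supported on free simplices. Subtracting $p^*(a-\lfloor a\rfloor)$ makes the class integral. It changes the $\ell^\infty$ norm by at most $1$ and leaves the value on $h$ unchanged. So the claim follows from Lemma \ref{lem:nococycle}.

The $M$ coordinates of $s(\xi)/\sqrt\kappa$ are functionals of norm at most $1$. At every point of our cosets, one of them exceeds $\kappa^{-1/2}$ in absolute value. Since $M$ is polynomial in $N$, \eqref{eq:rank} gives $\kappa^{-1/2}\ge20\rho\sqrt{\log20M}$. So Lemma \ref{lem:AR} supplies the required proofs. This completes the proof of Theorems \ref{thm:main} and \ref{thm:one}. \qed

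\appendix
\section{Polynomial-time algorithms for the Lipschitz constant}

A problem in $\coNP$ may still be hard to solve. The same tools locate the threshold for efficient algorithms, provided that lattice problems are hard for all polynomial approximation factors.

\begin{thm}
Let $n\ge2$, and let $L$ be $L_{\neq0}$ or $L_1$.
\begin{enumerate}[(a)]
\item A randomized algorithm with polynomial expected running time approximates $L(\Sigma)$ to within $O(N^{1/(n+1)}\log N)$.
\item Suppose that for some $\epsi>0$ a polynomial-time algorithm approximates $L(\Sigma)$ to within $N^{1/(n+1)-\epsi}$, even just for spheres if $n\ge3$. Then a polynomial-time algorithm approximates the length of the shortest nonzero vector of an integer lattice to within a factor polynomial in the length of the input. The same holds for randomized algorithms.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Given $R$, put $r=cR/(N^{1/(n+1)}\log N)$ for a small constant $c$. We show how to establish either $L(\Sigma)>1/R$ or $L(\Sigma)\lesssim1/r$. If $r<10$, the second holds automatically. Otherwise take $k=n+1$ and draw shifts until $t\ge r$ everywhere. By Lemma \ref{lem:shift}, each attempt succeeds with probability at least $1/2$.

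The nerve has dimension at most $n$, so every integral $n$-cochain on it is a realizable cocycle. The cycle $p_*h$ has $\ell^1$ norm at most $N$. So dynamic programming finds all the values $z(p_*h)$ taken by cochains $z$ with values in $\{0,\pm1\}$. If none is an admissible degree, then $L(\Sigma)>1/R$ by Lemma \ref{lem:nerve}(a). Otherwise $L(\Sigma)\lesssim1/r$ by Lemma \ref{lem:nerve}(b). Try $R=1,2,4,\ldots$ until the first alternative occurs or $R>N$, and output $1/R$.

(b) It is enough to treat the $\ell^\infty$ norm. Let $A$ be a basis matrix, described by $s$ bits. Fix a large constant $a$ and a prime $Q\in[s^a,2s^a]$. Below, the exponents in $s^{O(1)}$ do not depend on $a$, once $s$ is large. For $0\le t\le s$, an index $i$, and $0<b<Q$, consider the equations
$$Az=\sum_{j=0}^t2^jy_j,\qquad z_i=bx_0+Qu.$$
Replace $u$ and each coordinate of $z$ by a sum $\sum_j2^jv_j$ of $s^{O(1)}$ new unknowns. Expanding the coefficients in binary, each equation takes the form $\sum_{j=0}^J2^j\ell_j=0$, where the $\ell_j$ are linear forms with coefficients $0,\pm1$. It is equivalent to the equations $\ell_j+c_j=2c_{j+1}$ in integer carries $c_j$, with $c_0=c_{J+1}=0$. The carries are at most $\max_j|\ell_j|$ in absolute value. We obtain a linear system of size $s^{O(1)}$.

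Suppose that the lattice has a nonzero vector $Az$ of norm at most $2^t$. We may take it to be primitive, so that some $z_i$ is nonzero modulo $Q$. Then for some $i$ and $b$, signed binary digits give a solution with $x_0=1$ and norm $s^{O(1)}$. Conversely, a solution with $x_0\neq0$ and norm less than $Q$ has $z_i\neq0$. It gives a nonzero lattice vector of norm at most $2^{t+1}Q$.

Apply Lemma \ref{lem:system} and Proposition \ref{prop:approx} with $g=\lceil Q^{1/n}\rceil$, so that $N\le s^{O(1)}g^{n+1}$. If there is a nonzero vector of norm at most $2^t$, then $L(\Sigma)\le s^{O(1)}/g$ for some $i$ and $b$. If there is none of norm at most $2^{t+1}Q$, then $L(\Sigma)\gtrsim1$ for all $i$ and $b$. For large $a$, the assumed algorithm distinguishes these cases. Trying every $t$ gives an approximation to within $O(Q)$.
\end{proof}

\end{document}
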